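\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\sS{\mathcal{S}}
\newcommand\m{\mathfrak{m}}
\newcommand\ol{\overline}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\begin{document}

\title[Spectrahedral representations by gluing lattices]{Spectrahedral representations of plane hyperbolic curves by gluing lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kummer, Naldi and Plaumann that turns an interlacer of a plane hyperbolic curve into a spectrahedral representation of its hyperbolicity cone. The interlacer defines a positive lattice over $\R[y]$, which we make unimodular one intersection point at a time. The curve may be singular or reducible, and no genericity is required of the interlacer.
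\end{abstract}

\maketitle

\section*{Introduction}

The problem of writing a ternary form as the determinant of a symmetric matrix of linear forms goes back to Hesse and Dixon \cite{Dixon}. Over the reals, one would like such a \emph{pencil} $M$ to be positive definite at a given point $e\in\R^3$. Its determinant $f$ is then \emph{hyperbolic} with respect to $e$, which means that $f(e)\neq0$ and $f(te+v)$ has only real roots for all $v\in\R^3$. For a hyperbolic form $f$, let $U$ be the connected component of $e$ in $\{f\neq0\}\subset\R^3$. The closure of $U$ is the \emph{hyperbolicity cone} $C(f,e)$. Helton and Vinnikov \cite{HV} proved that every ternary hyperbolic form with $f(e)>0$ is the determinant of such a pencil. In particular, $C(f,e)$ is a \emph{spectrahedron}
\[
\sS(M)=\{v\in\R^3 : M(v)\succeq0\}.
\]

Kummer, Naldi and Plaumann \cite[Thm.~2.2]{KNP} showed that an interlacer $g$ of $f$ can be built into the representation, at the price of a larger matrix. Suppose that $f$ defines a smooth curve of degree $d$, that $g$ has $r$ real contact points with it, and that the intersection satisfies three general position conditions (G1)--(G3). They obtain a real symmetric pencil $M$, positive definite at $e$, such that
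\begin{itemize}
\item $M$ has size $m=(d^2+d-2r)/2$ and $\sS(M)=C(f,e)$;
\item $\det(M)=fh$, where $h$ is a product of $m-d$ linear forms;
\item $g$ divides $M_{11}$, and $h$ divides $M_{1l}$ for $l=1,\dots,m$.
\end{itemize}
Here $M_{1l}$ is the minor obtained by deleting row $1$ and column $l$. Their proof, the only earlier one known to us, constructs the adjugate of $M$. Its entries come from Max Noether's theorem and are corrected at the crossings of the lines $h=0$ and then along each line. Nonsingularity and definiteness are established afterwards, using an interlacing criterion from \cite{KPV} and an adaptation of results of \cite{PV} to reducible curves.

In this paper, we obtain $M$ directly, as the matrix of a self-adjoint operator in an orthonormal basis. The interlacer defines a positive bilinear form on the $\R[y]$-module $\R[x,y]/(f)$, which degenerates at the intersection points of $f$ and $g$. We remove these points one after another. A real point can be removed because a nonnegative rational function has no simple real pole. A conjugate pair can be removed, after raising the rank by one, because every complex number is a square. The new basis vector contributes the line through the pair. Symmetry and positivity hold at every stage, and the mutual position of the lines never enters. Hence smoothness, irreducibility and (G1)--(G3) can all be dropped (Theorem~\ref{thm:main}). Besides basic algebra, the proof uses only B\'ezout's theorem and G\aa rding's theorem \cite{Garding} that $f$ is hyperbolic with respect to every point of $U$. Both are also used in \cite{KNP}.

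The closest precedent for the method is Hanselka's proof of the Helton--Vinnikov theorem \cite{Hanselka}, which builds on an idea of Bender \cite{Bender}. From it we take the plan of finding a positive unimodular lattice over $\R[y]$, writing multiplication by $x$ in an orthonormal basis, and bounding the degrees of the entries afterwards. Hanselka finds his lattice through the divisibility of a class group. We use instead the gluing technique familiar from integral lattices \cite[Ch.~4]{CS}, \cite{Nikulin}. A summand of rank one is also added by Hanselka and Sinn \cite{HS} in order to factor matrix polynomials. Related constructions, which start from trace forms, Hermite matrices or B\'ezout matrices, are in \cite{BEG,NPT,GKVW,Kummer}. What we add is the observation that gluing can be made compatible with the action of $x$, at the cost of exactly one line for each conjugate pair (Lemma~\ref{lem:glue}).

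In more variables, the cones of strictly hyperbolic forms have recently been shown to be spectrahedral \cite{KN}, and a hyperbolicity cone that is not spectrahedral has been announced in \cite{OpenAI}. The theorem in \cite{KN} does not prescribe the size, the extra factor or a minor, and these are our concern here.

\section{Positive lattices}

Put $R=\R[y]$, $K=\R(y)$ and $P=\R[x,y]$.

\begin{Def}
A \emph{lattice} is a $P$-module $L$, free of finite rank over $R$, with a symmetric $R$-bilinear form $L\times L\to R$ such that $\ip{xu}{v}=\ip{u}{xv}$ for all $u,v$, and such that for $u\neq0$ the polynomial $\ip uu$ is nonzero and nonnegative on $\R$. We write $\chi_L=\det(xI-T)\in P$, where $T$ is the matrix of multiplication by $x$ in an $R$-basis of $L$. Inclusions of lattices are understood to respect the form and the action of $P$.
\end{Def}

The \emph{dual} of $L$ is the $P$-module
\[
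L^\vee=\{u\in L\otimes_RK : \ip uL\subset R\}\supset L .
\]
It is spanned over $R$ by the dual of any basis of $L$. Thus $L^{\vee\vee}=L$, and $L^\vee/L$ is the cokernel of a Gram matrix of $L$. In particular, $L^\vee/L$ has finite dimension over $\R$. We call $L$ \emph{unimodular} if $L^\vee=L$, that is, if the Gram determinant is constant.

A $P$-module $D$ of finite dimension over $\R$ has composition factors $P/\m_1,\dots,P/\m_k$, with maximal ideals $\m_i$. We call the formal sum $[\m_1]+\dots+[\m_k]$ the \emph{cycle} of $D$. By the Jordan--H\"older theorem, it is well defined and additive in short exact sequences. The cycle of $L^\vee/L$ is denoted by $Z(L)$. The following lemma, which shortens $Z(L)$, is the heart of the proof.

\begin{Lemma}\label{lem:glue}
Let $\m=(p,\,x-\lambda)$, where $p,\lambda\in R$ and $p$ is monic and irreducible. Let $L$ be a lattice such that $L^\vee/L$ has a submodule isomorphic to $P/\m$. Then $L$ is contained in a lattice $L'$ such that
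\begin{enumerate}
\item[(a)] $\chi_{L'}=\chi_L$ and $Z(L')=Z(L)-2[\m]$, if $\deg p=1$;
\item[(b)] $\chi_{L'}=(x-\lambda)\chi_L$ and $Z(L')=Z(L)-[\m]$, if $\deg p=2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $w\in L^\vee\setminus L$ with $\m w\subset L$. Since $pw\in L$, we have $\ip ww=c/p$ for some $c\in R$. We first show:
\begin{equation}\label{eq:adjoin}
\text{if $\ip ww\in R$, then $L'=L+Rw$ is a lattice and $Z(L')=Z(L)-2[\m]$.}
\end{equation}
Indeed, $L'$ is free over $R$, the form is $R$-valued on it, and $xw\in\lambda w+L$. So $L'$ is a lattice, and $L'/L\cong P/\m$. The map
\[
L^\vee\to R/(p)=P/\m,\qquad u\mapsto\ip{u}{pw}\bmod p,
\]
has kernel $(L')^\vee$. It is $P$-linear because $(x-\lambda)w\in L$. It is nonzero, hence onto, because $w\notin L^{\vee\vee}$. Thus the first and the last quotient in the chain $L\subset L'\subset(L')^\vee\subset L^\vee$ are both isomorphic to $P/\m$, which proves \eqref{eq:adjoin}. Note that here $\chi_{L'}=\chi_L$, since $L$ and $L'$ span the same vector space over $K$.

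(a) The nonnegative function $c/p$ cannot have a simple real pole. Hence it lies in $R$, and \eqref{eq:adjoin} applies.

(b) As $p$ is positive on $\R$, we obtain a lattice by forming the orthogonal sum
\[
L_1=L\oplus R\eps,\qquad \ip\eps\eps=p,\qquad x\eps=\lambda\eps .
\]
We have $\chi_{L_1}=(x-\lambda)\chi_L$ and $L_1^\vee=L^\vee\oplus R\,\eps/p$, so that $Z(L_1)=Z(L)+[\m]$. Since $R/(p)\cong\C$, there is $b\in R$ with $b^2\equiv-c \pmod p$. The vector $w_1=w+b\eps/p$ lies in $L_1^\vee\setminus L_1$ and satisfies $\m w_1\subset L_1$ and $\ip{w_1}{w_1}=(c+b^2)/p\in R$. Now apply \eqref{eq:adjoin} to $L_1$ and $w_1$.
\end{proof}

The next lemma is the definite case of a theorem of Harder and Djokovi\'c (see \cite{Djokovic}). We include a proof, by the usual reduction of degrees.

\begin{Lemma}\label{lem:onb}
A unimodular lattice has an orthonormal basis over $R$.
\end{Lemma}

\begin{proof}
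For a basis $u_1,\dots,u_n$ with Gram matrix $G$, write $\deg G_{ii}=2d_i$. Choose the basis so that $\sum d_i$ is minimal. The Cauchy--Schwarz inequality gives $\deg G_{ij}\le d_i+d_j$. Let $H_{ij}$ be the coefficient of $y^{d_i+d_j}$ in $G_{ij}$. Then $\det H$ is the coefficient of $y^{2\sum d_i}$ in the constant $\det G$.

If $\sum d_i>0$, there is therefore a nonzero $c\in\R^n$ with $Hc=0$. Among the indices with $c_k\neq0$, take one with $d_k$ maximal, and replace $u_k$ by $u=\sum_i c_iy^{d_k-d_i}u_i$. This gives a basis again, and $\deg\ip uu<2d_k$ because $c^tHc=0$. This contradicts minimality. So all $d_i$ vanish, $G$ is a constant positive definite matrix, and Gram--Schmidt over $\R$ finishes the proof.
\end{proof}

\section{From an interlacer to a pencil}

Let $f\in\R[x,y,z]$ be a form of degree $d\ge1$, hyperbolic with respect to $e$. A form $g$ of degree $d-1$, also hyperbolic with respect to $e$, is an \emph{interlacer} of $f$ if for every $v\in\R^3$ the roots $\alpha_i$ of $f(te+v)$ and $\beta_i$ of $g(te+v)$ can be ordered as
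\[
\alpha_1\le\beta_1\le\alpha_2\le\dots\le\beta_{d-1}\le\alpha_d .
\]
Assume that $g$ is coprime to $f$, as is automatic when $f$ is irreducible. List the non-real intersection points of the two curves, with multiplicities, as $q_1,\ol{q_1},\dots,q_s,\ol{q_s}$. Let $2r$ be the total multiplicity of the real intersection points, so that $r$ is the number of real contact points as counted in \cite{KNP}. B\'ezout's theorem gives $2r+2s=d(d-1)$.

Let $\ell_i$ be a real linear form defining the line through $q_i$ and $\ol{q_i}$, and put $h=\ell_1\cdots\ell_s$. Hyperbolicity implies $\ell_i(e)\neq0$. We scale the forms so that $f(e)=g(e)=\ell_i(e)=1$. The following statement contains \cite[Thm.~2.2]{KNP}, and for $r=0$ also \cite[Cor.~2.8]{KNP}.

\begin{Thm}\label{thm:main}
Let $f$ be hyperbolic with respect to $e$, of degree $d$, and let $g$ be any interlacer coprime to $f$. There is a real symmetric linear pencil $M$ of size
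\[
m=d+s=\frac{d^2+d-2r}{2}
\]
with $M(e)=I$, $\det(M)=fh$ and $\sS(M)=C(f,e)$. Moreover, $M_{11}=gh$, and $h$ divides $M_{1l}$ for all $l=1,\dots,m$.
\end{Thm}

\begin{proof}
Choose coordinates with $e=(1,0,0)$ and set $z=1$. Then $f$ and $g$ become coprime elements of $P$, monic in $x$ of degrees $d$ and $d-1$.

Real lines through $e$ meet the curve $f=0$ only in real points. So each $q_i$ lies in the chart $z=1$, say $q_i=(\xi_i,\eta_i)$, and $\eta_i\notin\R$. Let $p_i=(y-\eta_i)(y-\ol{\eta_i})$, and let $\lambda_i\in R$ be the polynomial of degree at most one with $\lambda_i(\eta_i)=\xi_i$. Then $\ell_i=x-\lambda_i$, and the maximal ideal of the pair $q_i,\ol{q_i}$ is $\m_i=(p_i,\,x-\lambda_i)$. The maximal ideal of a real point $(\xi,\eta)$ is $(y-\eta,\,x-\xi)$. Both are of the kind considered in Lemma~\ref{lem:glue}.

\medskip
1) \emph{The lattice of the interlacer.} Let $L_0=P/(f)$, with $R$-basis $1,x,\dots,x^{d-1}$. For $u\in P$, let $\rho(u)\in R$ be the coefficient of $x^{-1}$ in the expansion of $u/f$ in $R((x^{-1}))$. It depends only on $u$ modulo $f$. We equip $L_0$ with the form
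\[
\ip uv=\rho(guv).
\]
Multiplication by $x$ is self-adjoint and has characteristic polynomial $f$. By definition,
\begin{equation}\label{eq:moments}
\frac gf=\sum_{k\ge0}\ip{x^k}{1}\,x^{-k-1},\qquad\text{and in particular}\quad\ip11=1 .
\end{equation}
We have $\rho(x^k)=0$ for $k<d-1$ and $\rho(x^{d-1})=1$, so the form $\rho(uv)$ has Gram determinant $\pm1$. As $g$ is invertible in $K[x]/(f)$, it follows that our form is nondegenerate and that $L_0^\vee=g^{-1}L_0$. Therefore
\begin{equation}\label{eq:disc}
L_0^\vee/L_0\cong L_0/gL_0=P/(f,g).
\end{equation}

To check positivity, fix a real value of $y$. Once the common roots of $f$ and $g$ are cancelled, the remaining ones alternate strictly. Hence $g/f=\sum_j\gamma_j/(x-\alpha_j)$ with real $\alpha_j$ and $\gamma_j>0$, and $\ip uu$ takes the value $\sum_j\gamma_j\,u(\alpha_j,y)^2\ge0$. So the Gram matrix is positive semidefinite for all real $y$, and by nondegeneracy it is definite for all but finitely many. Thus $L_0$ is a lattice.

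\medskip
2) \emph{Removing the intersection points.} The intersection multiplicity of $f$ and $g$ at $q\in\C^2$ is the dimension of the localization of $\C[x,y]/(f,g)$ at $q$. A composition factor $P/\m$ of $P/(f,g)$ contributes $1$ to this dimension if $\m$ vanishes at $q$, and $0$ otherwise. So \eqref{eq:disc} says that
\[
Z(L_0)=[\m_1]+\dots+[\m_s]+(\text{a sum of real points}).
\]
Start with $L=L_0$. As long as $L^\vee/L\neq0$, choose a simple submodule of it. This submodule corresponds to a term of $Z(L)$, so we may replace $L$ by the lattice $L'$ of Lemma~\ref{lem:glue}. Each step removes terms from the cycle and adds none. Removing real points does not change $\chi_L$, and removing one term $[\m_i]$ multiplies it by $\ell_i$. We end with a unimodular lattice $L\supset L_0$ with $\chi_L=fh$. Its rank is $d+s=m$.

\medskip
3) \emph{The pencil.} By Lemma~\ref{lem:onb}, we can identify $L$ with $R^m$ and its standard form. By \eqref{eq:moments}, the squares of the coordinates of $1\in L_0$ add up to $1$, so these coordinates are constant. After a constant orthogonal change of basis, $1$ is the first unit vector $\delta$.

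The matrix $T$ of multiplication by $x$ is symmetric. Its characteristic polynomial $fh=x^m+c_1x^{m-1}+c_2x^{m-2}+\cdots$ has total degree $m$. Hence
\[
\sum_{i,j}T_{ij}^2=\operatorname{tr}(T^2)=c_1^2-2c_2
\]
has degree at most two in $y$, and each $T_{ij}$ has degree at most one. Homogenizing $xI-T$ gives a symmetric linear pencil $M$ with $M(e)=I$ and $\det(M)=fh$.

\medskip
4) \emph{The minors.} Write $f(x,y)I-f(T,y)=(xI-T)Q$ with a matrix $Q$ over $P$, and put $a=Q\delta\in P^m$. Since $f$ annihilates $1\in L_0$, we have $f(T,y)\delta=0$. Thus
\begin{equation}\label{eq:kernel}
(xI-T)\,a=f\delta,\qquad\text{and hence}\qquad (xI-T)^{\rm adj}\,\delta=ha .
\end{equation}
By \eqref{eq:moments}, the first entry of $a$ is
\[
a_1=f\,\delta^t(xI-T)^{-1}\delta=f\sum_{k\ge0}(\delta^tT^k\delta)\,x^{-k-1}=g .
\]
By \eqref{eq:kernel}, each $a_l$ has degree at most $m-1-s=d-1$. Regarding the $a_l$ as forms of degree $d-1$, we obtain $M_{1l}=(-1)^{l+1}ha_l$, and in particular $M_{11}=gh$.

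\medskip
5) \emph{The cone.} Let $U$ be the component of $e$ in $\{f\neq0\}\subset\R^3$. By G\aa rding's theorem, a real line through a point of $U$ meets the curve only in real points. Since $\ell_i$ vanishes at $q_i$, the form $h$ has no zero in $U$. So $U$ is also the component of $e$ in $\{\det(M)\neq0\}$. As $M(e)\succ0$, this component is the convex set $\{M\succ0\}$. Taking closures gives $C(f,e)=\sS(M)$.
\end{proof}

\begin{Example}
Let $f=x^2-y^2-z^2$ and $g=x$, and put $p=y^2+1$. The basis $1,x$ of $L_0$ has Gram matrix $\operatorname{diag}(1,p)$, and $Z(L_0)=[(p,x)]$. In Lemma~\ref{lem:glue}(b) we can take $\lambda=0$, $w=x/p$, $c=1$ and $b=y$. The resulting lattice has the orthonormal basis $1$, $(x+y\eps)/p$, $(\eps-yx)/p$, which gives
\[
M=\begin{pmatrix}x&-z&y\\-z&x&0\\y&0&x\end{pmatrix},\qquad \det(M)=xf,\qquad a=(x,z,-y)^t .
\]
\end{Example}

\subsection{Rational representations}
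The proof of the main theorem is complete. We close by checking that our pencil also yields the rationality result of \cite{KNP}. This needs one further property of the vector $a$.

\begin{Lemma}\label{lem:indep}
If the non-real intersection points of $f$ and $g$ are simple, then $a_1,\dots,a_m$ are linearly independent over $\R$.
\end{Lemma}

\begin{proof}
Let $c\in\R^m\subset L$ satisfy $c^ta=0$. Then $\sum_k(c^tT^k\delta)x^{-k-1}=c^ta/f=0$, so $c$ is orthogonal to $L_0$. The vectors $\eps_1,\dots,\eps_s\in L$ adjoined in Step~2 form an orthogonal $K$-basis of the orthogonal complement of $L_0$. Hence $c=\sum_i b_i\eps_i/p_i$ with $b_i=\ip{c}{\eps_i}\in R$.

The ideals $\m_i$ are distinct, so there is an element of $P$ that is $1$ modulo $\m_i$ and $0$ modulo all the others. Multiplying $c$ by it shows that $b_i\eps_i/p_i\in L$. Thus $b_i^2/p_i\in R$, and $p_i$ divides $b_i$. Now $c^tc=\sum_i(b_i/p_i)^2p_i$ is constant, which forces all $b_i$ to vanish.
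\end{proof}

\begin{Cor}[{\cite[Thm.~2.10]{KNP}}]
Let $f\in\Q[x,y,z]$ be hyperbolic with respect to $e$, and assume that the curve $f=0$ has no real singular point. Then $C(f,e)=\sS(N)$ for a symmetric linear pencil $N$ with rational coefficients.
\end{Cor}

\begin{proof}
We follow the approximation argument of \cite{KNP}, and may assume $d\ge2$. No real line through $e$ is tangent to the curve, since some nearby real line through $e$ would then meet it in non-real points. So $f$ is square-free, and all forms close to the derivative $\mathrm D_ef$ are interlacers with $r=0$. By Bertini's theorem, one of them meets the curve transversally. Let $M$ be its pencil.

The form $h$ has no zero in $C(f,e)\setminus\{0\}$. Indeed, by Step~5 and continuity of roots, a real line through such a point either meets the curve only in real points or is contained in it. The first case excludes the lines $\ell_i$. In the second case, smoothness would make the line a connected component of the real curve, and so disjoint from the oval that bounds $C(f,e)$.

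Since $m=\binom{d+1}2$, Lemma~\ref{lem:indep} gives $a=S\mu$, where $S\in\mathrm{GL}_m(\R)$ and $\mu$ is the vector of monomials of degree $d-1$. By \eqref{eq:kernel}, the pencil $N=S^tMS$ satisfies $N\mu=fv$ for some $v\in\R^m$. This is a linear system over $\Q$ in $v$ and the coefficients of the symmetric pencil $N$, so we may replace $(N,v)$ by a nearby rational solution. Then $N(e)\succ0$, and $\det(N)$ vanishes on the complex curve. Hence $\det(N)=f\tilde h$, where $\tilde h$ is close to a nonzero multiple of $h$. By compactness, $\tilde h$ has no zero in $C(f,e)\setminus\{0\}$ if the approximation is good enough. As in Step~5, we conclude that $\sS(N)=C(f,e)$.
\end{proof}

\end{document}
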